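\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[inline]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theoremstar}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gen}{Gen}

\title{Torsion classes closed under products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the singly generated torsion classes of modules that are closed under direct products, that is, the preenveloping ones. We prove that
\begin{enumerate*}
\item every module lies in a smallest such class, which is generated by a terminal coalgebra;
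\item these classes need not be definable, even for abelian groups, although precovering torsion-free classes always are;
\item the smallest product-closed torsion class containing $\Z/p$ is deconstructible if and only if there is a measurable cardinal.
\end{enumerate*}
The first two results are theorems of ZFC.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A torsion class of modules is closed under direct sums, but rarely under direct products. The exceptions have been studied in two settings.

In radical theory, the problem of when a torsion class of abelian groups is closed under products was investigated by Gardner \cite{G72,G82} and by Dugas and G\"obel \cite{DG}. Gardner's survey \cite{G13} singles out the problem of recognizing the classes whose \emph{lower radical class} is closed under products. For modules, the lower radical class is the smallest torsion class containing the given class.

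In approximation theory, the singly generated torsion classes closed under products appear as the \emph{preenveloping} ones. They are well understood when the preenvelopes have some additional property. Special preenveloping torsion classes are tilting classes \cite{ATT}, and hence definable \cite{BH}. Enveloping torsion classes over hereditary or perfect rings are silting classes \cite{BZ}, and so are again definable. Conversely, definable torsion classes are preenveloping, and over noetherian rings they are exactly the silting classes \cite{AH}. These results leave the general case open:

\begin{question}\label{q:main}
For which modules $G$ is the torsion class generated by $G$ closed under products? Must such a class be definable?
\end{question}

For abelian groups, the definable torsion classes are $\{0\}$ and the classes of $S$-divisible groups, for sets $S$ of primes. The obvious candidate for a further example is ${}^{\perp_0}\Z=\{A:\Hom(A,\Z)=0\}$. By \L o\'s's theorem it is closed under products if there are no measurable cardinals. However, Bagaria and Magidor \cite{BM} showed that it is singly generated only if there is an $\omega_1$-strongly compact cardinal, and then a measurable cardinal exists.

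We answer both parts of Question \ref{q:main} in ZFC.

\begin{theorem}\label{thm:least}
For every ring $R$ and every $R$-module $G$ there is a module $\Omega(G)$, of cardinality at most $2^{|R|+|G|+\aleph_0}$, such that $\Gen\Omega(G)$ is the smallest preenveloping torsion class containing $G$. The torsion class generated by $G$ is closed under products if and only if it contains $\Omega(G)$.
\end{theorem}

So the singly generated, product-closed torsion classes are exactly the classes $\Gen\Omega(G)$. The module $\Omega(G)$ is the terminal coalgebra of an explicit functor. This description lets us compute with it:

\begin{theorem}\label{thm:notdef}
Let $p$ be a prime. Then $\Gen\Omega(\Z/p)$ is a preenveloping torsion class of abelian groups that is not definable. It is generated by a group of cardinality at most $2^{\aleph_0}$, it contains no nonzero slender group, and its torsion radical commutes with all direct products.
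\end{theorem}

Large cardinals enter when we drop the requirement of single generation. Let $\PP(G)$ be the smallest torsion class that contains $G$ and is closed under products. It consists of the modules obtained from $G$ by transfinitely iterating sums, products, extensions and homomorphic images.

\begin{theorem}\label{thm:meas}
For a prime $p$, the following are equivalent:
\begin{enumerate}
\item There is a measurable cardinal.
\item $\PP(\Z/p)=\Gen\Omega(\Z/p)$.
\item $\PP(\Z/p)$ is deconstructible.
\end{enumerate}
\end{theorem}

Given a proper class of measurable cardinals, we also obtain a criterion for an \emph{arbitrary} torsion class to be closed under products (Corollary \ref{cor:all}). We do not obtain such a criterion in ZFC.

The dual of Theorem \ref{thm:notdef} is false:

\begin{theoremstar}
Every precovering torsion-free class of modules is definable.
\end{theoremstar}

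This was known for covering classes, by Zhang and Wei \cite{ZW} and Breaz and \v{Z}emli\v{c}ka \cite{BZ}. Bican \cite{Bi} proved it for the torsion-free classes of exact hereditary torsion theories.

Section \ref{sec:prelim} fixes terminology. Sections \ref{sec:least}, \ref{sec:slender} and \ref{sec:meas} prove Theorems \ref{thm:least}, \ref{thm:notdef} and \ref{thm:meas}, respectively. Section \ref{sec:dual} treats torsion-free classes, and Section \ref{sec:questions} lists some questions.

\section{Preliminaries}\label{sec:prelim}

Modules are left modules over a unital ring $R$, and $\Gen A$ is the class of homomorphic images of direct sums of copies of $A$. A \emph{torsion class} is a class closed under direct sums, homomorphic images and extensions. It is \emph{singly generated} if it is the smallest torsion class containing some module. A class is \emph{definable} if it is closed under products, direct limits and pure submodules.

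A class $\mathcal K$ is \emph{preenveloping} if every module $M$ has a map to a member of $\mathcal K$ through which all maps from $M$ to members of $\mathcal K$ factor. \emph{Precovering} is defined dually.

A torsion class is \emph{bounded} if, for some cardinal $\lambda$, each member is a sum of submodules of size at most $\lambda$ that lie in the class. It is \emph{deconstructible} if it consists of the transfinite extensions of a set of modules. Cox, Poveda and Trlifaj \cite[\S5]{CPT} proved that these two properties of a torsion class are equivalent.

An abelian group $X$ is \emph{slender} if every homomorphism $\Z^\omega\to X$ kills all but finitely many unit vectors. We use the following facts from \cite[\S94]{Fu}.
\begin{itemize}
\item Slender groups are torsion-free and reduced.
\item (S\k{a}siada) Countable reduced torsion-free groups are slender.
\item (\L o\'s) If $X$ is slender and no measurable cardinal is $\le|I|$, then every homomorphism $\prod_{i\in I}G_i\to X$ that vanishes on $\bigoplus_{i\in I}G_i$ is zero.
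\end{itemize}

A \emph{pointed module} is a pair $(A,a)$ with $a\in A$, and a \emph{pointed} map is a homomorphism that preserves the points. Put
\[
t_A(N)=\{f(a): f\in\Hom(A,N)\},\qquad \T_A=\{N: t_A(N)=N\}.
\]
Then $t_A(N)$ is an additive subgroup of $N$, and $t_A$ commutes with products. The class $\T_A$ is closed under products, direct sums and homomorphic images, and $\T_A\subseteq\Gen A$.

The next lemma is essentially known; compare \cite{ATT}.

\begin{lemma}\label{lem:basic}
A torsion class $\T$ is singly generated if and only if it is bounded. Moreover, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\T$ is preenveloping.
\item $\T=\T_A$ for some pointed module $A\in\T$.
\item $\T$ is singly generated and closed under products.
\end{enumerate}
If (b) holds, then $\T=\Gen A$ and $t_A$ is the torsion radical of $\T$.
\end{lemma}

\begin{proof}
A bounded class is generated by the direct sum of a representative set of its small members.

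Conversely, let $G$ generate $\T$. Call a module \emph{small} if its size is at most $|R|+|G|+\aleph_0$, and let $\mathcal B$ be the class of modules that are sums of small submodules from $\T$. It contains $G$ and is closed under sums and images, so it suffices to check extensions. Let $N',N/N'\in\mathcal B$ and $x\in N$. Choose a small $B_0\subseteq N$ containing $x$ whose image in $N/N'$ lies in $\T$. Choose a small $B'\subseteq N'$ in $\T$ containing $B_0\cap N'$. Then $B_0+B'$ is an extension of that image by $B'$, so it lies in $\T$.

If (b) holds, then $\T\subseteq\Gen A\subseteq\T$, and the last assertion and (c) follow. Also, the pushout of $M\leftarrow R^{(M)}\to A^{(M)}$ is a $\T$-preenvelope of $M$, so (a) holds.

If (a) holds, take a preenvelope $R\to A$ and let $a$ be the image of $1$. If (c) holds, let $(A,a)$ be the product of a representative set of small pointed members of $\T$. In both cases $\T\subseteq\T_A\subseteq\Gen A\subseteq\T$.
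\end{proof}

\section{Preenveloping torsion classes and terminal coalgebras}\label{sec:least}

We first define a functor that controls whether $\T_A$ is closed under extensions. For a pointed module $(A,a)$, let $F(A)$ be the free module with basis $\{[u]:u\in A\}$. Let $\varepsilon\colon F(A)\to A$ send $[u]$ to $u$, and put $K(A)=\ker\varepsilon$.

\begin{definition}
The module $E(A)$ is obtained from $F(A)$ by attaching, for every $k\in K(A)$, a copy of $A$ whose point is identified with $k$:
\[
E(A)=\big(F(A)\oplus A^{(K(A))}\big)\big/\big\langle k-\sigma_k(a):k\in K(A)\big\rangle .
\]
Here $\sigma_k$ is the inclusion of the $k$-th copy. We keep the notation $[u]$ and $\sigma_k(u)$ for the images in $E(A)$. The point of $E(A)$ is $[a]$.
\end{definition}

A pointed map $f$ induces the map $E(f)$ given by $[u]\mapsto[f(u)]$ and $\sigma_k(u)\mapsto\sigma_{F(f)(k)}(f(u))$. The functor $E$ preserves directed colimits, since $F$, $K$ and $A\mapsto A^{(K(A))}$ do. There is a surjection
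\[
\varphi\colon E(A)\to A,\qquad \varphi([u])=u,\quad\varphi\sigma_k=0,
\]
with kernel $\sum_k\sigma_k(A)$. In particular, any torsion class containing $A$ contains $E(A)$.

\begin{lemma}\label{lem:lift}
Suppose there is a pointed map $A\to E(A)$.
\begin{enumerate}
\item If $h\colon F(A)\to N$ satisfies $h(K(A))\subseteq t_A(N)$, then $h([a])\in t_A(N)$.
\item $\T_A$ is a torsion class.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each $k\in K(A)$ choose $g_k\colon A\to N$ with $g_k(a)=h(k)$. Together with $h$, these define a map $E(A)\to N$ sending $[a]$ to $h([a])$. Compose it with $A\to E(A)$.

(2) Let $N',N/N'\in\T_A$ and $x\in N$. Choose $g\colon A\to N/N'$ with $g(a)=x+N'$. Lift $g\varepsilon$ to $h\colon F(A)\to N$ with $h([a])=x$. Then $h(K(A))\subseteq N'\subseteq t_A(N)$, so $x\in t_A(N)$ by (1).
\end{proof}

Now fix a module $G$. Let $P=G^G$ be the module of all functions $G\to G$, pointed by the identity function. Evaluations show that $G\in\T_P$, and the endomorphisms $u\mapsto u\circ x$ show that $P\in\T_P$. Define an endofunctor of the category of pointed modules by
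\[
\Phi(A)=P\times E(A).
\]
A \emph{coalgebra} is a pointed module $A$ with a pointed map $\theta_A\colon A\to\Phi(A)$. A \emph{morphism} of coalgebras is a pointed map $f\colon A\to B$ with $\theta_Bf=\Phi(f)\theta_A$.

The following is an instance of the existence theorem for terminal coalgebras (see Barr \cite{Ba}), together with Lambek's lemma \cite{La}. We include the proof to obtain the size estimate.

\begin{lemma}\label{lem:terminal}
There is a coalgebra $\Omega=\Omega(G)$ to which every coalgebra has exactly one morphism. Its structure map $\theta\colon\Omega\to\Phi(\Omega)$ is an isomorphism, and $|\Omega|\le2^{|R|+|G|+\aleph_0}$.
\end{lemma}

\begin{proof}
Let $\mu=|R|+\aleph_0$. Call a pointed submodule $B$ of a coalgebra $A$ \emph{closed} if $\Phi(B)\to\Phi(A)$ is injective and its image contains $\theta_A(B)$. Such a $B$ inherits a coalgebra structure. A morphism that maps one closed submodule into another restricts to a morphism between them.

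Every subset of $A$ of size $\le\mu$ lies in a closed submodule of size $\le\mu$. Indeed, since $E$ preserves directed colimits, any pointed submodule $B_n$ of size $\le\mu$ lies in a submodule $B_{n+1}$ of size $\le\mu$ such that
\begin{itemize}
\item $\theta_A(B_n)$ is contained in the image of $\Phi(B_{n+1})$, and
\item the maps $E(B_n)\to E(B_{n+1})$ and $E(B_n)\to E(A)$ have the same kernel.
\end{itemize}
The union of the resulting $\omega$-chain is closed.

Colimits of coalgebras exist, and are computed in pointed modules. Let $\Omega$ be the colimit of the essentially small category of all coalgebras of size $\le\mu$, with cocone $c_B\colon B\to\Omega$. For an arbitrary coalgebra $A$, the maps $c_B$ on its closed submodules of size $\le\mu$ glue to a morphism $c_A\colon A\to\Omega$. Moreover $c_{A'}f=c_A$ for every morphism $f\colon A\to A'$. In particular $c_\Omega c_B=c_B$ for all $B$ of size $\le\mu$, so $c_\Omega$ is the identity. Hence any morphism $f\colon A\to\Omega$ equals $c_\Omega f=c_A$.

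Let $c$ be the morphism from the coalgebra $(\Phi(\Omega),\Phi(\theta))$ to $\Omega$. Then $c\theta=1$ by uniqueness, and $\theta c=\Phi(c)\Phi(\theta)=1$.

Finally, there are at most $(|P|+2)^\mu\le 2^{|G|+\mu}$ isomorphism types of coalgebras of size $\le\mu$, and their images generate $\Omega$.
\end{proof}

We write $a$ for the point of $\Omega$. The first component of $\theta$ is a pointed map $\Omega\to P$, so $P$ and $G$ belong to $\T_\Omega$. The second component is a pointed map $\Omega\to E(\Omega)$, so Lemma \ref{lem:lift} applies. It remains to see that $\Omega$ belongs to its own class.

\begin{lemma}\label{lem:self}
Every element of $\Omega$ is the image of $a$ under an endomorphism of $\Omega$.
\end{lemma}

\begin{proof}
Attach to $\Omega$ a further copy of $\Omega$ at each of its elements:
\[
B=\big(\Omega\oplus\Omega^{(\Omega)}\big)\big/\big\langle j(x)-\iota_x(a):x\in\Omega\big\rangle .
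\]
Here $j$ and $\iota_x$ denote the maps from the summands, and $B$ is pointed by $j(a)$.

We claim that $E(j)(E(\Omega))\subseteq t_\Omega(E(B))$. Put
\[
W_0=\sum_{k\in K(B)}\sigma_k(j\Omega)\subseteq E(B),
\]
and let $W$ be the sum of $W_0$ and the image of $F(B)$. Since $\sigma_k(jy)=\sigma_k\iota_y(a)$, we have $W_0\subseteq t_\Omega(E(B))$. Since $k=\sigma_k(ja)$ for $k\in K(B)$, we have $W\cap\ker\varphi=W_0$.

Let $z\in E(j)(E(\Omega))$. Then $z\in W$, and $\varphi(z)=jy$ for some $y\in\Omega$. Define $h\colon F(\Omega)\to W$ by
\[
h([a])=z,\qquad h([u])=[\iota_y(u)]\quad(u\ne a).
\]
Then $\varphi h=\iota_y\varepsilon$, so $h(K(\Omega))\subseteq W_0$. Lemma \ref{lem:lift}(1) gives $z\in t_\Omega(E(B))$, which proves the claim.

By the claim, and because $P\in\T_\Omega$, for each $x\in\Omega$ there is $f_x\colon\Omega\to\Phi(B)$ with $f_x(a)=\Phi(j)\theta(x)$. So the rules
\[
\theta_Bj=\Phi(j)\theta,\qquad\theta_B\iota_x=f_x
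\]
make $B$ a coalgebra and $j$ a morphism. Let $\rho\colon B\to\Omega$ be the morphism given by Lemma \ref{lem:terminal}. By uniqueness $\rho j=1$. Hence $\rho\iota_x(a)=\rho j(x)=x$.
\end{proof}

\begin{corollary}\label{cor:contains}
A torsion class that contains a coalgebra contains $\Omega$.
\end{corollary}

\begin{proof}
A coalgebra $A$ has a pointed map to $\Omega$. So $\Omega\in\Gen A$ by Lemma \ref{lem:self}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:least}]
By Lemmas \ref{lem:lift} and \ref{lem:self}, $\T_\Omega$ is a torsion class containing $G$ and $\Omega$. By Lemma \ref{lem:basic} it is preenveloping and equals $\Gen\Omega$.

Let $\T$ be any preenveloping torsion class containing $G$, and write $\T=\T_A$ with $A\in\T$. Since $\T$ is closed under products, $P\in\T$, and so $\Phi(A)\in\T_A$. Thus there is a pointed map $A\to\Phi(A)$, and $\Omega\in\T$ by Corollary \ref{cor:contains}.

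Finally, let $\T$ be the torsion class generated by $G$, so that $\T\subseteq\Gen\Omega$. If $\T$ is closed under products, then it is preenveloping by Lemma \ref{lem:basic}, and so contains $\Omega$. If $\T$ contains $\Omega$, then it equals $\Gen\Omega$, which is closed under products.
\end{proof}

\section{Preenveloping torsion classes need not be definable}\label{sec:slender}

In this section $R=\Z$. Terminality makes certain infinite systems of equations solvable in $\Omega$, and we show that this is incompatible with slenderness.

By an \emph{operation} we mean one of the following functions $\Omega\to E(\Omega)$: a homomorphism $\sigma_k$ with $k\in K(\Omega)$, or the function $u\mapsto[u]$, which is not additive.

\begin{lemma}\label{lem:solve}
Given operations $w_n$ and elements $d_n\in\Omega$ for $n<\omega$, there are $x_n\in\Omega$ such that
\[
\theta(x_n)=\big(0,\;w_n(d_n+(n+1)x_{n+1})\big)\qquad(n<\omega).
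\]
\end{lemma}

\begin{proof}
Let $B=\Omega\oplus\bigoplus_n\Z\xi_n$, with the inclusion $j\colon\Omega\to B$ and the point $j(a)$. Define $w_n'\colon B\to E(B)$ to be $\sigma_{F(j)(k)}$ if $w_n=\sigma_k$, and to be $u\mapsto[u]$ otherwise. Make $B$ a coalgebra by
\[
\theta_Bj=\Phi(j)\theta,\qquad\theta_B(\xi_n)=\big(0,\;w'_n(jd_n+(n+1)\xi_{n+1})\big).
\]
The morphism $\rho\colon B\to\Omega$ satisfies $\rho j=1$, and hence $E(\rho)w_n'=w_n\rho$. Take $x_n=\rho(\xi_n)$.
\end{proof}

\begin{theorem}\label{thm:slender}
If $X$ is slender and $\Hom(G^G,X)=0$, then $\Hom(\Omega(G),X)=0$.
\end{theorem}

\begin{proof}
Let $r\colon\Omega\to X$ be nonzero. Since $\Hom(P,X)=0$, the map $r\theta^{-1}$ kills $P\times0$. So it is given by a nonzero map $\bar r\colon E(\Omega)\to X$.

There is an operation $w$ such that $\bar rw$ is a nonzero homomorphism. Indeed, if some $\bar r\sigma_k$ is nonzero, take $w=\sigma_k$. Otherwise $\bar r$ kills $\ker\varphi$, so $\bar r=r'\varphi$ for a nonzero homomorphism $r'$. In that case $\bar r([u])=r'(u)$, and we take $w(u)=[u]$.

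Iterating, we obtain nonzero homomorphisms $r=r_0,r_1,\dots$ from $\Omega$ to $X$ and operations $w_n$ with $r_{n+1}=\bar r_nw_n$. Choose $v_n\in\Omega$ with $u_n:=r_{n+1}(v_n)\ne0$.

Given $c\in\Z^\omega$, apply Lemma \ref{lem:solve} with $d_n=c_nv_n$, and put $y_n=r_n(x_n)$. Then $y_n=c_nu_n+(n+1)y_{n+1}$, so
\[
y_0\equiv\sum_{m<n}m!\,c_mu_m\pmod{n!\,X}\qquad(n<\omega).
\]
As $X$ is reduced and torsion-free, $\bigcap_nn!\,X=0$. So these congruences determine $y_0$, and $c\mapsto y_0$ is a homomorphism $\Z^\omega\to X$. It sends the $m$-th unit vector to $m!\,u_m\ne0$ for every $m$. This contradicts slenderness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:notdef}]
Let $\T=\Gen\Omega(\Z/p)$. By Theorem \ref{thm:least} and Lemma \ref{lem:basic}, it is a preenveloping torsion class with a generator of size $\le2^{\aleph_0}$. Its radical is $t_\Omega$, which commutes with products. Here $G^G$ is finite, so by Theorem \ref{thm:slender} no nonzero slender group lies in $\T$.

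On the other hand, $\T$ contains every $\Z/p^n$, and hence their product. The diagonal copy of the localization $\Z_{(p)}$ is a pure subgroup of this product, and it is slender. So $\T$ is not closed under pure subgroups.
\end{proof}

By the results quoted in the introduction, this class is neither enveloping nor special preenveloping. There are many more such classes:

\begin{corollary}
There are at least $2^{2^{\aleph_0}}$ preenveloping torsion classes of abelian groups that are not definable.
\end{corollary}

\begin{proof}
Let $\mathcal R$ consist of the groups $\Z[1/q:q\in S]$, where $S$ ranges over an almost disjoint family of $2^{\aleph_0}$ infinite sets of primes. These groups are slender, and there are no nonzero maps between distinct ones.

For $\mathcal A\subseteq\mathcal R$ let $G=\bigoplus\mathcal A$. If $X\in\mathcal R\setminus\mathcal A$, then $\Hom(G^G,X)=0$ by \L o\'s's theorem. So $\mathcal R\cap\Gen\Omega(G)=\mathcal A$ by Theorem \ref{thm:slender}. Only $2^{\aleph_0}$ torsion classes of abelian groups are definable.
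\end{proof}

\section{Deconstructibility of product closures requires measurable cardinals}\label{sec:meas}

We always have $\PP(G)\subseteq\Gen\Omega(G)$. A measurable cardinal gives the reverse inclusion, over any ring.

\begin{theorem}\label{thm:withmeas}
If $\kappa$ is measurable and $|R|,|G|<\kappa$, then $\PP(G)=\Gen\Omega(G)$.
\end{theorem}

\begin{proof}
Define pointed modules by recursion on $\alpha\le\kappa$:
\[
A_\alpha=\prod_{\beta<\alpha}\Phi(A_\beta).
\]
All of them lie in $\PP(G)$. Since $\kappa$ is inaccessible, $|A_\alpha|<\kappa$ for $\alpha<\kappa$. By Corollary \ref{cor:contains}, it suffices to find a pointed map $A_\kappa\to\Phi(A_\kappa)$.

Let $U$ be a $\kappa$-complete nonprincipal ultrafilter on $\kappa$, and let $B=\prod_UA_\beta$ be the ultraproduct. In a $\kappa$-sequence of finite $R$-linear combinations, the length and the coefficients are constant on a set in $U$. Hence the canonical map $H(B)\to\prod_UH(A_\beta)$ is bijective when $H(A)$ is any of
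\[
F(A),\qquad K(A),\qquad R^{(K(A))},\qquad A^{(K(A))}.
\]
Now $E(A)$ is the cokernel of a natural map $R^{(K(A))}\to F(A)\oplus A^{(K(A))}$, ultraproducts are exact, and $|P|<\kappa$. Therefore $\Phi(B)\cong\prod_U\Phi(A_\beta)$ as pointed modules.

There is also a pointed map $\ell\colon B\to A_\kappa$. If $x\in B$ is represented by $(x_\beta)_\beta$, let the $\gamma$-th coordinate of $\ell(x)$ be the value taken by the $\gamma$-th coordinate of $x_\beta$ for $U$-almost all $\beta>\gamma$. This value exists because $|\Phi(A_\gamma)|<\kappa$. The required map is the composite
\[
A_\kappa=\prod_{\beta<\kappa}\Phi(A_\beta)\longrightarrow\prod\nolimits_U\Phi(A_\beta)\cong\Phi(B)\xrightarrow{\ \Phi(\ell)\ }\Phi(A_\kappa).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:all}
Assume there is a proper class of measurable cardinals. Then a torsion class $\T$ over any ring is closed under products if and only if $\Omega(G)\in\T$ for all $G\in\T$.
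\end{corollary}

\begin{proof}
Necessity is Theorem \ref{thm:withmeas}. For sufficiency, note that $\prod_iG_i\in\Gen\Omega(\bigoplus_iG_i)$.
\end{proof}

For the converse we return to abelian groups. The next lemma is a version of results of Chase \cite{Ch} and of Dugas and Zimmermann-Huisgen \cite{DZ}.

\begin{lemma}\label{lem:chase}
Assume there are no measurable cardinals. Let $Y$ be torsion-free with $\bigcap_np^nY=0$, and let $g\colon\Z^I\to Y^{(L)}$ vanish on $\Z^{(I)}$. Then the image of $g$ lies in $Y^{(L_0)}$ for some finite $L_0\subseteq L$.
\end{lemma}

\begin{proof}
Call $J\subseteq I$ \emph{small} if $g(\Z^J)$ lies in a finite subsum. The small sets form an ideal containing the finite sets. We claim that if the sets $J_n$ $(n<\omega)$ are pairwise disjoint, then some $I_n=\bigcup_{m\ge n}J_m$ is small.

If not, choose recursively $x_n\in\Z^{I_n}$ and $b_n\in L$ such that $g(x_n)_{b_n}\ne0$ and $g(x_m)_{b_n}=0$ for $m<n$. Choose $k_0<k_1<\cdots$ with $p^{k_n}g(x_n)_{b_n}\notin p^{k_{n+1}}Y$. The sum $x=\sum_np^{k_n}x_n$ is finite at each coordinate, and
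\[
g(x)_{b_n}\equiv p^{k_n}g(x_n)_{b_n}\pmod{p^{k_{n+1}}Y}.
\]
So $g(x)$ has infinite support, which is absurd.

By the claim, the ideal is countably complete, and there is no infinite disjoint family of non-small sets. If $I$ were not small, some non-small $J$ could therefore not be split into two non-small sets. The non-small subsets of $J$ would then form a countably complete nonprincipal ultrafilter, and a measurable cardinal would exist.
\end{proof}

\begin{theorem}\label{thm:nomeas}
If there are no measurable cardinals, then $\Omega(\Z/p)\notin\PP(\Z/p)$.
\end{theorem}

\begin{proof}
We find a nonzero torsion-free quotient $Y$ of $\Omega=\Omega(\Z/p)$ such that ${}^{\perp_0}Y$ is closed under products. This suffices, since ${}^{\perp_0}Y$ is then a product-closed torsion class that contains $\Z/p$ and omits $\Omega$.

For a pointed group $(A,a)$, let $D(A)$ be the image of the natural map
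\[
E(A)\to F(A)\otimes A,\qquad[u]\mapsto[u]\otimes a,\quad\sigma_k(u)\mapsto k\otimes u.
\]
It is pointed by $[a]\otimes a$. Given a pointed map $\Delta\colon A\to D(A)$, call a subgroup $S\subseteq A$ \emph{admissible} if
\begin{enumerate}[label=(\roman*)]
\item $\Delta(S)$ maps to zero in $F(A/S)\otimes A/S$, and
\item $p^na\notin p^{n+1}A+S$ for all $n$.
\end{enumerate}

The coalgebra structure of $\Omega$ gives such a map $\Delta$. The zero subgroup is admissible, because $\Z/p^{n+1}\in\T_\Omega$ for all $n$. Unions of chains of admissible subgroups are admissible. Let $Y$ be the quotient of $\Omega$ by a maximal admissible subgroup, and denote its point again by $a$. Then $Y$ inherits a pointed map $\Delta\colon Y\to D(Y)$, and $0$ is the only admissible subgroup of $Y$.

\smallskip
\emph{Step 1: $Y$ is torsion-free and $\bigcap_np^nY=0$.}
Let $T$ be the torsion subgroup of $Y$, and put $S=\bigcap_n(p^nY+T)$. The group $Y/S$ has both of the stated properties. So does $F(Y/S)\otimes Y/S$, which is a direct sum of copies of it. Every map from $Y$ to such a group kills $S$, so (i) holds.

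Suppose $p^na\in p^{n+1}Y+S$. Then $p^na\in p^{n+1}Y+T$. Multiplying by a suitable integer $p^jm$, with $m$ prime to $p$, gives $mp^{n+j}a\in p^{n+j+1}Y$. Hence $p^{n+j}a\in p^{n+j+1}Y$, which is false. So $S$ is admissible, and $S=0$.

\smallskip
\emph{Step 2: every map $h\colon\Z^I\to Y$ that vanishes on $\Z^{(I)}$ is zero.}
Let $S$ be the sum of the images of all such maps, for all sets $I$. We show that $S$ is admissible.

The map $\varepsilon\otimes1$ sends $D(Y)$ into $\{y\otimes a:y\in Y\}$. By Step 1, $y\mapsto y\otimes a$ is injective. So there is an endomorphism $\psi$ of $Y$ with
\[
(\varepsilon\otimes1)\Delta(y)=\psi(y)\otimes a,\qquad\psi(a)=a.
\]

Let $h$ be as above. By Lemma \ref{lem:chase}, $\Delta h$ has image in $F_0\otimes Y$ for a finitely generated summand $F_0$ of $F(Y)$. Tensoring with $\mathbb Q$, we see that $\psi h$ has image in the pure subgroup of $Y$ generated by $\varepsilon(F_0)$. That subgroup is countable, reduced and torsion-free, hence slender. By \L o\'s's theorem, $\psi h=0$. Thus $\psi(S)=0$. Applying $\psi$ to an equation $p^na=p^{n+1}y+s$ with $s\in S$ now shows that (ii) holds.

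Since $\psi h=0$ and $Y$ is flat, $\Delta h$ has image in $\ker(\varepsilon\otimes1)=K(Y)\otimes Y$. The group $K(Y)$ is free. The coordinates of $\Delta h$ with respect to a basis of it are again maps $\Z^I\to Y$ that vanish on $\Z^{(I)}$. Hence $\Delta(S)\subseteq K(Y)\otimes S$, which gives (i). Therefore $S=0$.

\smallskip
\emph{Step 3: ${}^{\perp_0}Y$ is closed under products.}
Let $f\colon\prod_{i\in I}G_i\to Y$, where each $G_i\in{}^{\perp_0}Y$, and let $(g_i)_i$ be an element of the product. The map $\Z^I\to Y$ given by $(n_i)_i\mapsto f((n_ig_i)_i)$ vanishes on $\Z^{(I)}$. By Step 2 it is zero, so $f((g_i)_i)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meas}]
Theorems \ref{thm:withmeas} and \ref{thm:nomeas} show that (1) and (2) are equivalent. By Lemma \ref{lem:basic} and \cite[\S5]{CPT}, $\PP(\Z/p)$ is deconstructible exactly when it is preenveloping. By Theorem \ref{thm:least}, this happens exactly when (2) holds.
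\end{proof}

\section{On precovering torsion-free classes}\label{sec:dual}

The proof below adapts the tree modules and the counting argument used by \v{S}aroch \cite{Sa}. Closure under extensions plays no role in it.

\begin{theorem}\label{thm:dual}
Let $\F$ be a precovering class of modules that is closed under submodules and products. Then $\F$ is closed under direct limits, and hence is definable.
\end{theorem}

\begin{proof}
It suffices to treat direct systems $(F_\alpha)_{\alpha<\kappa}$ in $\F$ indexed by an infinite regular cardinal $\kappa$ \cite[Corollary 1.7]{AR}. Let $M=\prod_\alpha F_\alpha$, and let $M_0$ consist of the elements of bounded support. The direct limit embeds in $N=M/M_0$, so it is enough to prove that $N\in\F$.

Let $\pi\colon C\to Q$ be an $\F$-precover of an injective cogenerator $Q$. We show that every $g\colon N\to Q$ factors through $\pi$. It follows that $N$ embeds in a power of $C$, and so lies in $\F$.

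Choose a strong limit cardinal $\lambda>\kappa+|C|+|M|$ of cofinality $\kappa$. Then $\lambda^{<\kappa}=\lambda$ and $\lambda^\kappa=2^\lambda$. For each function $\eta\colon\kappa\to\lambda$, let
\[
e_\eta\colon M\to\prod_{\alpha<\kappa}\ \prod_{t\colon\alpha\to\lambda}F_\alpha
\]
place the $\alpha$-th coordinate at the node $\eta{\restriction}\alpha$, and zeros elsewhere. Put $T=\sum_\eta e_\eta(M)$ and $T_0=\sum_\eta e_\eta(M_0)$. Then $T\in\F$ and $|T_0|\le\lambda$. Finitely many distinct branches are disjoint above some level, so $T/T_0\cong\bigoplus_\eta N$.

For each set $Z$ of branches, let $g_Z\colon T\to Q$ be induced by $g$ on the summands indexed by $Z$, and by zero on the others. Lift $g_Z$ to $h_Z\colon T\to C$. There are $2^{2^\lambda}$ sets $Z$, but at most $2^\lambda$ maps $T_0\to C$. So $h_Z$ and $h_{Z'}$ agree on $T_0$ for some $Z\ne Z'$, say with $\eta\in Z\setminus Z'$. The map $(h_Z-h_{Z'})e_\eta$ kills $M_0$, and it induces a lift $N\to C$ of $g$.
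\end{proof}

Definable torsion-free classes are cosilting classes, and are covering (see \cite[\S3]{An}). So for torsion-free classes the properties of being precovering, covering, definable and cosilting all coincide.

\section{Questions}\label{sec:questions}

Theorem \ref{thm:notdef} gives a generator of size at most $2^{\aleph_0}$. We do not know whether this bound is sharp.

\begin{question}
What is the least cardinality of an abelian group that generates a product-closed torsion class which is not definable?
\end{question}

Theorem \ref{thm:least} holds over every ring, but our proof of non-definability depends on slenderness.

\begin{question}
Over which rings is every preenveloping torsion class definable? Does this property characterize the $\tau$-tilting finite algebras among finite-dimensional algebras?
\end{question}

By Theorem \ref{thm:nomeas}, the conclusion of Corollary \ref{cor:all} implies that at least one measurable cardinal exists.

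\begin{question}
Does the conclusion of Corollary \ref{cor:all} imply that there is a proper class of measurable cardinals?
\end{question}

\end{document}
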